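# A short proof of existence and equilibration of weak solutions for FENE bead-spring chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett and Süli proved that the Navier–Stokes–Fokker–Planck system for finitely extensible bead-spring chains with centre-of-mass diffusion has global weak solutions for all data of finite energy and entropy, and that these solutions relax exponentially to equilibrium. We prove this with one system of ordinary differential equations and one passage to the limit. The approximate density lies in a finite-dimensional exponential family, normalised separately at each point of the fluid. It is therefore smooth, positive and of unit number density, and it satisfies the entropy identity exactly.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $D=D_1\times\dots\times D_K$, where $D_i=\{q_i\in\mathbb R^d:|q_i|^2<b_i\}$. We assume that the spring potentials satisfy
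$$
U_i\in C^1([0,b_i/2)),\qquad U_i'\ge0,\qquad U_i(r)\to\infty\ \text{ as } r\uparrow b_i/2. \tag{1}
$$
The Maxwellian $M$ is the probability density on $D$ proportional to $\exp(-\sum_iU_i(|q_i|^2/2))$. The constants $\nu,k,\varepsilon,\lambda$ are positive. The matrix $A\in\mathbb R^{K\times K}$ is symmetric, with least eigenvalue $a_0>0$.

Put
$$
\mathcal O=\Omega\times D,\qquad d\mu=M\,dq\,dx,\qquad \langle g\rangle=\int_D g\,M\,dq .
$$
On $\mathcal O$ we write $\nabla=(\nabla_x,\nabla_q)$. For a velocity field $u$ we set $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$ and $(\nabla u)q=((\nabla u)q_1,\dots,(\nabla u)q_K)$. Also $(A\nabla_qh)_i=\sum_jA_{ij}\nabla_{q_j}h$.

In terms of $h=\psi/M$, where $\psi$ is the polymer probability density, the model is
$$
\begin{gathered}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f+k\operatorname{div}\tau(h),\qquad \operatorname{div}u=0,\\
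M\partial_th+\operatorname{div}_{x,q}\big(MJ(u,h)\big)=0,
\end{gathered}
$$
with $u=0$ on $\partial\Omega$ and zero normal flux on $\partial\mathcal O$. The Kramers tensor and the flux are
$$
\tau(h)=\sum_{i=1}^K\big\langle h\,U_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i\big\rangle,\qquad
J(u,h)=\Big(hu-\varepsilon\nabla_xh,\ \ h(\nabla u)q-\tfrac1{2\lambda}A\nabla_qh\Big).
$$

**Spaces.** Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^d$. Let $H$, $V$, $V_\sigma$ be its closures in $L^2$, $H^1$, $H^\sigma$. Throughout, $\sigma$ and $s$ are any numbers with
$$
\sigma\ge d/2,\qquad \sigma>1,\qquad s>1+(K+1)d/2 .
$$
The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$ or $L^2(\mu)$. We write $f[w]$ for the action of $f\in H^{-1}(\Omega)^d$ on $w\in H_0^1(\Omega)^d$, and $\|f\|_{-1}$ for the norm dual to $\|\nabla w\|$. The space $H^1_M$ consists of the $g\in L^2(\mu)$ whose distributional gradient lies in $L^2(\mu)$. If $\sqrt h\in H^1_M$, the local product rule gives $\nabla h=2\sqrt h\,\nabla\sqrt h\in L^1(\mu)$.

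**Energy.** Let $\mathcal F(r)=r\log r-r+1\ge0$, and define
$$
\mathcal P=\{h\ge0:\ \langle h\rangle=1\text{ a.e. in }\Omega\},\qquad
\operatorname{Ent}(h)=\int\mathcal F(h)\,d\mu=\int h\log h\,d\mu\quad(h\in\mathcal P),
$$
$$
E(u,h)=\|u\|^2+2k\operatorname{Ent}(h),\qquad
\mathcal D(u,h)=\nu\|\nabla u\|^2+8k\varepsilon\|\nabla_x\sqrt h\|^2+\frac{4ka_0}{\lambda}\|\nabla_q\sqrt h\|^2 .
$$

**Theorem 1.** *Let $u_0\in H$, let $h_0\in\mathcal P$ have finite entropy, and let $f\in L^2_{\rm loc}([0,\infty);H^{-1}(\Omega)^d)$. There is a pair $(u,h)$, defined on $[0,\infty)$, with the following properties for every $T>0$.*

**(i) Regularity.** *The maps $u:[0,\infty)\to H$ and $h:[0,\infty)\to L^1(\mu)$ are weakly continuous. Moreover $u(0)=u_0$, $h(0)=h_0$, $h(t)\in\mathcal P$ for all $t$, and*
$$
u\in L^\infty(0,T;H)\cap L^2(0,T;V)\cap H^1(0,T;V_\sigma'),\qquad \tau(h)\in L^2((0,T)\times\Omega),
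$$
$$
\mathcal F(h)\in L^\infty(0,T;L^1(\mu)),\qquad \sqrt h\in L^2(0,T;H^1_M),\qquad Mh\in H^1(0,T;H^s(\mathcal O)').
$$

**(ii) Equations.** *For all $w\in W^{1,1}(0,T;V_\sigma)$ and $\varphi\in W^{1,1}(0,T;H^s(\mathcal O))$ vanishing at $t=T$,*
$$
\int_0^T\!\!\int_\Omega\Big(-u\cdot\partial_tw+(u\cdot\nabla)u\cdot w+\big(\nu\nabla u+k\tau(h)\big):\nabla w\Big)dx\,dt=\int_\Omega u_0\cdot w(0)\,dx+\int_0^Tf[w]\,dt,
$$
$$
-\int_0^T\!\!\int\big(h\,\partial_t\varphi+J(u,h)\cdot\nabla\varphi\big)\,d\mu\,dt=\int h_0\,\varphi(0)\,d\mu .
$$

**(iii) Energy inequality.** *For every $t\ge0$,*
$$
E(u(t),h(t))+\int_0^t\mathcal D(u,h)\,dt'\le E(u_0,h_0)+\frac1\nu\int_0^t\|f\|_{-1}^2\,dt' .
$$

**(iv) Equilibration.** *Suppose also that $U_i\in C^2$ and $\operatorname{Hess}(-\log M)\ge\kappa I$ on $D$, with $\kappa>0$. Put $\gamma=\min(\nu/C_P^2,\ \kappa a_0/\lambda)$, where $C_P$ is the Poincaré constant of $H^1_0(\Omega)$. Then, for every $t\ge0$,*
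$$
\|u(t)\|^2+\frac k{|\Omega|}\|h(t)-1\|_{L^1(\mu)}^2\le E(u(t),h(t))\le e^{-\gamma t}E(u_0,h_0)+\frac1\nu\int_0^te^{-\gamma(t-t')}\|f\|_{-1}^2\,dt' .
$$

**Relation to the original statement.** This is the existence and equilibration result of Barrett and Süli [1, Theorems 6.1 and 7.1], with the following differences.

- In [1] it is also assumed that $M_i\asymp\operatorname{dist}(q_i,\partial D_i)^{\gamma_i}$ with $\gamma_i>1$, where $M_i$ is the $i$th factor of $M$, and that $U_i'\asymp\operatorname{dist}(q_i,\partial D_i)^{-1}$. We need only (1). The decay rate in [1] has $\kappa a_0/(2\lambda)$ in place of $\kappa a_0/\lambda$.
- A force given only on $(0,T)$ may be extended by zero. A datum $u_0\in L^2$ with nonzero normal trace may be replaced by its projection onto $H$. This leaves (ii) unchanged and does not increase the energy.
- There are two misprints in [1, Theorem 6.1]. The weight $M$ is missing from the initial term of the Fokker–Planck equation. Also, the energy inequality carries the entropy with weight $k$, whereas the estimate in [1, §4.1] from which it is deduced has weight $2k$. Part (iii) is that estimate, with a better dissipation constant. The Appendix shows that the version with weight $k$ on both sides is false in general.
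- Theorem 6.1 of [1] also records how the time-discrete approximations used in its proof converge. That scheme is what we replace, and we make no claim about it. Remark 6 records how our approximations converge.

## 2. Previous proofs and what is new

The formal energy law comes from testing the equations with $u$ and $\log h$. The difficulty is to construct approximations that respect this law, together with $h\ge0$ and a bound on $\langle h\rangle$. The proofs known to me follow two routes.

**Time discretisation with cut-offs.** Barrett and Süli [1] use an implicit time step, upper and lower cut-offs in the drag term, regularised entropies, and a smoothing of the initial density. They solve each step by Schauder's theorem. Compactness comes from Dubinskiĭ's theorem, supported by density and compact embedding theorems for weighted Sobolev spaces. Peng [2, §3] recently extended this construction to dumbbells with internal states, again with a time step and two cut-offs.

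**Two Galerkin levels with truncation.** The simplest earlier route is that of Bulíček, Málek and Süli [3], developed further by He and Süli [4] and Dębiec and Süli [5]. These papers treat more general or different models. They truncate the stress, the drag and the initial density, and use two linear Galerkin approximations. The three parameters are removed successively. Nonnegativity and the entropy estimate have to be proved after the first limit. In [3, 4], strong convergence of the density uses the div–curl lemma. The growth conditions on $M$ are already relaxed in [4], with the stress written in gradient form.

Masmoudi [6] treats the dumbbell model with $\varepsilon=0$, a different and harder problem.

**What is new** here is the proof. We seek the approximate density in the form
$$
h_n=\frac{e^{P}}{\langle e^{P}\rangle},\qquad P\text{ a polynomial in }(x,q)\text{ with time-dependent coefficients}.
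$$
The normalisation places $\log h_n$ outside the polynomial test space, but only by a function of $x$. Since $\langle h_n\rangle=1$ and the velocity is divergence-free, the Fokker–Planck equation holds automatically against every function of $x$. Thus $\log h_n$ is an admissible test function for a finite system of ordinary differential equations.

Consequently, the dimension $n$ is the only approximation parameter, and neither the equations nor the entropy are modified. The proof needs no Schauder theorem, no solvability theory for linear PDEs, no maximum principle, no weighted density or embedding theorem, and no compensated compactness. Strong compactness of both unknowns follows from Poincaré's inequality on cubes.

**Credit for the ingredients.** Exponential families are classical in moment closures [7], including closures for polymers [8, 9], and in projections of Fokker–Planck equations [10]. Obtaining positivity from entropy variables is the idea of the boundedness-by-entropy method [11]. Lemma 3(c) is a version of the information projection [12]. The compactness argument follows Hopf's use of Friedrichs' inequality [13]. The gradient form of the stress is used in [1, 3, 4], and the decay argument is that of [14, 1]. I have not found the pointwise normalised Galerkin scheme used in an existence proof.

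No result of these papers is used below. Beyond textbook analysis, we cite only the Bakry–Émery inequality, and only for (iv), as does [1].

## 3. Preliminaries

**Entropy sublevel sets.** The set $\mathcal P_R=\{h\in\mathcal P:\operatorname{Ent}(h)\le R\}$ is uniformly integrable, because $\mathcal F(r)/r\to\infty$. It is convex, and it is closed in $L^1(\mu)$ by Fatou's lemma. By the Dunford–Pettis theorem it is therefore weakly sequentially compact. In particular, $\operatorname{Ent}$ is weakly lower semicontinuous on $\mathcal P$.

Since $\mathcal O$ is bounded, an element of $L^1(\mu)$ is determined by its integrals against polynomials. Hence:

> **(W)** A sequence in $\mathcal P_R$ converges weakly in $L^1(\mu)$, to an element of $\mathcal P_R$, as soon as its integrals against all polynomials converge.

**The stress.** Define
$$
S(h)=\sum_i\langle\nabla_{q_i}h\otimes q_i\rangle,\qquad\text{so that}\qquad S(h):\nabla u=\langle(\nabla u)q\cdot\nabla_qh\rangle .
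$$

**Lemma 2.** *Let $g\ge0$ on $D$, with $g,\nabla_qg\in L^1(M\,dq)$. Then the integral defining $\tau(g)$ converges absolutely, and $\tau(g)=S(g)+K\langle g\rangle I$.*

*Proof.* Put $g_L=\min(g,L)$ and let $r<\sqrt{b_i}$. Since $\nabla_{q_i}M=-U_i'q_iM$, integration by parts in $q_i$ gives
$$
\int_{D\cap\{|q_i|<r\}}g_LU_i'\,q_i\otimes q_i\,M\,dq=\int_{D\cap\{|q_i|<r\}}\big(\nabla_{q_i}g_L\otimes q_i+g_LI\big)M\,dq+O\big(Le^{-U_i(r^2/2)}\big).
$$
Let $r\uparrow\sqrt{b_i}$ and then $L\to\infty$. The boundary term disappears by (1), and the integral on the right converges by dominated convergence. Taking traces and using monotone convergence shows that $gU_i'|q_i|^2M$ is integrable. This function dominates the integrand on the left, so that side converges too. Sum over $i$. ∎

For divergence-free $w$ we have $I:\nabla w=0$. We may therefore use the momentum flux
$$
\Sigma(u,h)=u\otimes u-\nu\nabla u-kS(h).
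$$
If $h\in\mathcal P$ and $\sqrt h\in H^1_M$, Cauchy–Schwarz gives $\langle|\nabla h|\rangle\le2\langle|\nabla\sqrt h|^2\rangle^{1/2}$. As $D$ is bounded, it follows that
$$
|S(h)|+\langle|J(u,h)|\rangle\le C\Big(|u|+|\nabla u|+\langle|\nabla\sqrt h|^2\rangle^{1/2}\Big)\qquad\text{a.e. in }\Omega. \tag{2}
$$

## 4. The approximate solutions

### 4.1. The exponential family

Let $\phi_1,\phi_2,\dots$ enumerate the monomials $x^\alpha q^\beta$ with $\beta\ne0$. Fix $n$ and put $\phi=(\phi_1,\dots,\phi_n)$. For $c\in\mathbb R^n$ define
$$
z_c(x)=\log\langle e^{c\cdot\phi}\rangle(x),\qquad g_c(x,q)=\exp\big(c\cdot\phi(x,q)-z_c(x)\big).
$$
Since $D$ is bounded, these functions are smooth in $(c,x,q)$ on the whole Euclidean space. We have
$$
g_c>0,\qquad g_c\in\mathcal P,\qquad \nabla_cz_c=\langle g_c\phi\rangle,\qquad \nabla_cg_c=g_c\big(\phi-\langle g_c\phi\rangle\big).
$$
For $\theta\in\mathbb R^n\setminus\{0\}$, the polynomial $\theta\cdot\phi$ is nonzero and vanishes at $q=0$. Its $q$-gradient is therefore a nonzero polynomial, so
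$$
\nabla_q(\theta\cdot\phi)\ne0\quad\text{a.e. in }\mathcal O. \tag{3}
$$

**Lemma 3.**

(a) *The Jacobian $G(c)$ of the map $c\mapsto\int g_c\phi\,d\mu$ is positive definite.*

(b) *For every $R$, the set $\{c:\operatorname{Ent}(g_c)\le R\}$ is bounded.*

(c) *There is $c^0$ with $\int g_{c^0}\phi\,d\mu=\int h_0\phi\,d\mu$ and $\operatorname{Ent}(g_{c^0})\le\operatorname{Ent}(h_0)$.*

*Proof.* (a) For $\theta\ne0$, (3) gives
$$
\theta\cdot G(c)\theta=\int g_c\big(\theta\cdot\phi-\langle g_c\,\theta\cdot\phi\rangle\big)^2d\mu>0 .
$$

For (b) and (c) we first show that *if $|c_m|\to\infty$, then $g_{c_m}\to0$ a.e. along a subsequence.* Choose the subsequence so that $c_m/|c_m|\to\theta$. Fix $(x,q)\in\mathcal O$ at which $\nabla_q(\theta\cdot\phi)\neq0$. The set of $q'\in D$ with $\theta\cdot\phi(x,q')>\theta\cdot\phi(x,q)$ is open and nonempty. On this set, the integrand in
$$
\frac1{g_{c_m}(x,q)}=\int_De^{c_m\cdot(\phi(x,q')-\phi(x,q))}M(q')\,dq'
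$$
tends to $+\infty$. Fatou's lemma and (3) prove the claim.

(b) Otherwise there would be a uniformly integrable sequence $g_{c_m}$ tending to zero a.e. By Vitali's theorem its integrals would tend to zero, but they all equal $|\Omega|$.

(c) Consider the smooth nonnegative function
$$
\Phi(c)=\int g_c\,\mathcal F(h_0/g_c)\,d\mu=\operatorname{Ent}(h_0)-\int h_0\log g_c\,d\mu=\operatorname{Ent}(h_0)-c\cdot\!\int h_0\phi\,d\mu+\int_\Omega z_c\,dx .
$$
The first integrand is nonnegative, and it tends to $+\infty$ wherever $h_0>0$ and $g_c\to0$. By the claim and Fatou's lemma, $\Phi(c)\to\infty$ as $|c|\to\infty$.

Let $c^0$ minimise $\Phi$. The equation $\nabla\Phi(c^0)=0$ is the asserted equality of moments. Together with $\langle g_{c^0}\rangle=\langle h_0\rangle$, it gives $\int(g_{c^0}-h_0)\log g_{c^0}\,d\mu=0$. Hence $0\le\Phi(c^0)=\operatorname{Ent}(h_0)-\operatorname{Ent}(g_{c^0})$. ∎

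### 4.2. The ordinary differential equation

Apply the Gram–Schmidt process in $L^2$ to a countable $C^1$-dense subset of $\mathcal V$. This gives an orthonormal basis $w_1,w_2,\dots\in\mathcal V$ of $H$ whose span is $C^1$-dense in $\mathcal V$. We seek
$$
u_n(t)=\sum_{j=1}^ny_j(t)w_j,\qquad h_n(t)=g_{c(t)},
$$
with $y_j(0)=\int_\Omega u_0\cdot w_j\,dx$ and $c(0)=c^0$, such that
$$
\int_\Omega\partial_tu_n\cdot w\,dx=\int_\Omega\Sigma(u_n,h_n):\nabla w\,dx+f[w],\qquad w\in\operatorname{span}\{w_1,\dots,w_n\}, \tag{4}
$$
$$
\int\partial_th_n\,\varphi\,d\mu=\int J(u_n,h_n)\cdot\nabla\varphi\,d\mu,\qquad\varphi\in\operatorname{span}\{\phi_1,\dots,\phi_n\}. \tag{5}
$$

**Proposition 4.** *This system has a solution on $[0,\infty)$. Equation (5) also holds for every $\varphi\in C^\infty(\mathbb R^d)$ depending on $x$ alone. Moreover,*
$$
\frac d{dt}E(u_n,h_n)+\mathcal D(u_n,h_n)\le\frac1\nu\|f\|_{-1}^2\quad\text{a.e.},\qquad E(u_n(0),h_n(0))\le E(u_0,h_0). \tag{6}
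$$

*Proof.* The system has the form
$$
\dot y=F_1(y,c)+(f[w_j])_{j\le n},\qquad G(c)\,\dot c=F_2(y,c),
$$
with $F_1$, $F_2$, $G$ smooth. By Lemma 3(a), it has a locally absolutely continuous solution, which can be continued as long as $(y,c)$ stays bounded.

Let $\varphi=\varphi(x)$. Since $\langle h_n\rangle=1$, the left side of (5) is $\int_\Omega\varphi\,\partial_t\langle h_n\rangle\,dx=0$. The right side is
$$
\int_\Omega\big(u_n\langle h_n\rangle-\varepsilon\nabla_x\langle h_n\rangle\big)\cdot\nabla_x\varphi\,dx=\int_\Omega u_n\cdot\nabla_x\varphi\,dx=0 .
$$
So (5) holds for such $\varphi$.

At each time we may therefore take $\varphi=\log h_n=c\cdot\phi-z_c(x)$ in (5). The transport term contributes $\int_\Omega u_n\cdot\nabla_x\langle h_n\rangle\,dx=0$, and we obtain
$$
\frac d{dt}\operatorname{Ent}(h_n)=\int_\Omega S(h_n):\nabla u_n\,dx-4\varepsilon\|\nabla_x\sqrt{h_n}\|^2-\frac2\lambda\int A\nabla_q\sqrt{h_n}\cdot\nabla_q\sqrt{h_n}\,d\mu .
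$$
Taking $w=2u_n$ in (4) gives
$$
\frac d{dt}\|u_n\|^2=-2k\int_\Omega S(h_n):\nabla u_n\,dx-2\nu\|\nabla u_n\|^2+2f[u_n].
$$
Add $2k$ times the first identity to the second. The stress terms cancel, and $2f[u_n]\le\nu\|\nabla u_n\|^2+\nu^{-1}\|f\|_{-1}^2$ gives the differential inequality in (6). The initial bound follows from Bessel's inequality and Lemma 3(c).

By (6), $|y|=\|u_n\|$ and $\operatorname{Ent}(g_c)$ are bounded on bounded time intervals. By Lemma 3(b), so is $c$. The solution is therefore global. ∎

## 5. Compactness

In this section, Lebesgue spaces are over $(0,T)\times\Omega$ with measure $dt\,dx$, or over $(0,T)\times\mathcal O$ with measure $dt\,d\mu$, unless indicated otherwise.

**Proposition 5.** *Let $(u_n,h_n):[0,T]\to H\times\mathcal P$ be any sequence with $u_n\in L^2(0,T;V)$, $\sqrt{h_n}\in L^2(0,T;H^1_M)$ and*
$$
\sup_n\Big(\sup_{t\le T}E(u_n,h_n)+\int_0^T\mathcal D(u_n,h_n)\,dt\Big)<\infty. \tag{7}
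$$
*Suppose that $u_n(t)\rightharpoonup u(t)$ in $H$ and $h_n(t)\rightharpoonup h(t)$ in $L^1(\mu)$ for every $t$. Then:*

(a) *$u_n\to u$ in $L^2$ and $h_n\to h$ in $L^1$;*

(b) *$u_n\rightharpoonup u$ in $L^2(0,T;V)$ and $\nabla\sqrt{h_n}\rightharpoonup\nabla\sqrt h$ in $L^2$;*

(c) *$\Sigma(u_n,h_n)\rightharpoonup\Sigma(u,h)$ and $J(u_n,h_n)\rightharpoonup J(u,h)$ in $L^1$.*

*Proof.* (a) Divide a Euclidean cube $Q$ into congruent subcubes $Q'$ of side $\delta$. For $r\in\{1,2\}$, the unweighted Poincaré inequality on each $Q'$ gives
$$
\|g\|_{L^r(Q)}\le C\delta\|\nabla g\|_{L^r(Q)}+C_\delta\sum_{Q'}\Big|\int_{Q'}g\Big|, \tag{8}
$$
with $C$ independent of $\delta$. We apply this in two cases:

- $r=2$ and $g=u_n(t)-u_m(t)$, extended by zero to a cube $Q\supset\Omega$;
- $r=1$ and $g=h_n(t)-h_m(t)$, on a cube $Q$ with $\overline Q\subset\mathcal O$. On such a cube $M$ is bounded above and away from zero.

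Take the $L^r(0,T)$ norm of (8). By (7), the first term on the right is $O(\delta)$, uniformly in $n$ and $m$. The integrals over $Q'$ are uniformly bounded, and for each $t$ they tend to zero as $n,m\to\infty$. So the second term tends to zero by dominated convergence. As $\delta$ can be arbitrarily small, both sequences are Cauchy in $L^r((0,T)\times Q)$.

Finitely many cubes of the second kind cover $\mathcal O$ up to a set of arbitrarily small $\mu$-measure. The functions $h_n(t)$ all lie in one uniformly integrable set $\mathcal P_R$. Hence $(h_n)$ is Cauchy in $L^1(dt\,d\mu)$. Along a subsequence, the strong convergence holds for a.e. $t$, so the strong limits are $u$ and $h$.

(b) Since $|\sqrt{h_n}-\sqrt h|^2\le|h_n-h|$, we have $\sqrt{h_n}\to\sqrt h$ in $L^2$. The gradients of $u_n$ and $\sqrt{h_n}$ are bounded in $L^2$ by (7). Their weak limits are identified in the sense of distributions, since $M$ is locally bounded away from zero.

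(c) By (a) and (b), $u_n\otimes u_n\to u\otimes u$ in $L^1$, and
$$
\nabla h_n=2\sqrt{h_n}\,\nabla\sqrt{h_n}\rightharpoonup2\sqrt h\,\nabla\sqrt h=\nabla h\quad\text{in }L^1 .
$$
This handles $\Sigma$ and the diffusive terms of $J$.

It remains to treat $h_nu_n$ and $h_n(\nabla u_n)q$. The functions $\langle|h_n-h|\rangle$ are bounded by $2$ and tend to zero in $L^1$, so they tend to zero in $L^2$. Thus $\langle h_n\xi\rangle\to\langle h\xi\rangle$ in $L^2$ for every bounded measurable $\xi(t,x,q)$. Let $v_n$ be a component of $u_n$ or $\nabla u_n$, with weak $L^2$ limit $v$. As $v_n$ does not depend on $q$,
$$
\int_0^T\!\!\int v_nh_n\xi\,d\mu\,dt=\int_0^T\!\!\int_\Omega v_n\langle h_n\xi\rangle\,dx\,dt\longrightarrow\int_0^T\!\!\int_\Omega v\langle h\xi\rangle\,dx\,dt .
$$
The bounded factor $q$ can be included in $\xi$, so this proves (c). ∎

## 6. Proof of Theorem 1

**Step 1: the limit.** Let $(u_n,h_n)$ be given by Proposition 4. By (6), the bound (7) holds for every $T$. By (2), $\Sigma(u_n,h_n)$ is bounded in $L^2(0,T;L^1(\Omega))$ and $J(u_n,h_n)$ is bounded in $L^2(0,T;L^1(\mu))$. Equations (4) and (5) then show that, for fixed $j$, the functions
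$$
t\mapsto\int_\Omega u_n(t)\cdot w_j\,dx,\qquad t\mapsto\int h_n(t)\phi_j\,d\mu\qquad(n\ge j)
$$
are bounded in $H^1(0,T)$. By the Arzelà–Ascoli theorem and a diagonal argument, all of them converge locally uniformly on $[0,\infty)$ along one subsequence. The integrals of $h_n(t)$ against monomials in $x$ alone do not depend on $n$ or $t$.

By (7) and (W), for every $t$ there are weak limits
$$
u_n(t)\rightharpoonup u(t)\ \text{ in }H,\qquad h_n(t)\rightharpoonup h(t)\ \text{ in }L^1(\mu),\qquad h(t)\in\mathcal P,
$$
and $E(u,h)$ is bounded on bounded intervals. The coefficients of $u$ and the moments of $h$ are continuous in $t$. With the energy bound and (W), this shows that $u$ and $h$ are weakly continuous. The choice of initial data gives $u(0)=u_0$ and $h(0)=h_0$.

Proposition 5 now applies. In particular, $u\in L^2(0,T;V)$ and $\sqrt h\in L^2(0,T;H^1_M)$. Lemma 2, applied for a.e. $(t,x)$, and (2) give
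$$
\tau(h)=S(h)+KI\in L^2((0,T)\times\Omega). \tag{9}
$$

**Step 2: the equations.** Integrate (4) and (5) over $(0,t)$ and use Proposition 5(c). For every $w\in\operatorname{span}\{w_j:j\ge1\}$ and every polynomial $\varphi$,
$$
\begin{aligned}
\int_\Omega(u(t)-u_0)\cdot w\,dx&=\int_0^t\Big(\int_\Omega\Sigma(u,h):\nabla w\,dx+f[w]\Big)dt',\\
\int(h(t)-h_0)\,\varphi\,d\mu&=\int_0^t\!\!\int J(u,h)\cdot\nabla\varphi\,d\mu\,dt'.
\end{aligned} \tag{10}
$$
By $C^1$ approximation, these identities hold for all $w\in\mathcal V$ and all $\varphi\in C^1(\mathbb R^{(K+1)d})$.

The product $\mathcal O$ is a Lipschitz domain. By Sobolev extension and embedding, every $\varphi\in H^s(\mathcal O)$ has a $C^1$ extension, and $\|\varphi\|_{W^{1,\infty}}\le C\|\varphi\|_{H^s}$. Since $J(u,h)\in L^2(0,T;L^1(\mu))$, the second identity in (10) gives $Mh\in H^1(0,T;H^s(\mathcal O)')$.

For the first identity, Hölder's and Sobolev's inequalities give
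$$
\int_\Omega|u\otimes u:\nabla w|\,dx\le\|u\|\,\|u\|_{L^r}\|\nabla w\|_{L^{2r/(r-2)}}\le C\|u\|\,\|\nabla u\|\,\|w\|_{H^\sigma},
$$
where $r=6$ if $d=3$, and $r<\infty$ is sufficiently large if $d=2$. The other terms of $\Sigma(u,h)$ lie in $L^2$. So the first identity extends to $w\in V_\sigma$ and gives $u\in H^1(0,T;V_\sigma')$. This completes (i).

For $w$ and $\varphi$ as in (ii), apply the product rule to $t\mapsto\int_\Omega u\cdot w\,dx$ and $t\mapsto\int h\varphi\,d\mu$, and integrate over $(0,T)$. Using (9), (10) and
$$
\int_\Omega u\otimes u:\nabla w\,dx=-\int_\Omega(u\cdot\nabla)u\cdot w\,dx,
$$
we obtain (ii).

**Step 3: the energy inequality.** Integrate (6) over $(0,t)$. The energy at time $t$ is lower semicontinuous under the weak convergence of Step 1. The integrated dissipation is lower semicontinuous by Proposition 5(b). This proves (iii) for every $t$.

**Step 4: equilibration.** We use the Bakry–Émery logarithmic Sobolev inequality on a convex set [15, §3]. It states that if $M$ is a positive $C^2$ probability density on an open convex set $D$, with $\operatorname{Hess}(-\log M)\ge\kappa I$, then
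$$
\langle g\log g\rangle\le\frac2\kappa\langle|\nabla_q\sqrt g|^2\rangle\qquad\text{for all smooth }g>0\text{ with }\langle g\rangle=1 .
$$
Apply it to $h_n(t,x,\cdot)$ and integrate over $\Omega$. With Poincaré's inequality, this gives $\mathcal D(u_n,h_n)\ge\gamma E(u_n,h_n)$. By (6),
$$
E(u_n(t),h_n(t))\le e^{-\gamma t}E(u_0,h_0)+\frac1\nu\int_0^te^{-\gamma(t-t')}\|f\|_{-1}^2\,dt'.
$$
Lower semicontinuity gives the second inequality in (iv). The first is the Csiszár–Kullback–Pinsker inequality for the probability measure $\mu/|\Omega|$, namely $\|h-1\|_{L^1(\mu)}^2\le2|\Omega|\operatorname{Ent}(h)$. ∎

**Remark 6.** Along the chosen subsequence, Proposition 5, Lemma 2, the bounds (2) and (7), and interpolation give the following convergences:

- $u_n\to u$ weakly-$*$ in $L^\infty(0,T;H)$, weakly in $L^2(0,T;V)$, and strongly in $L^2(0,T;L^r(\Omega))$, where $r<6$ if $d=3$ and $r<\infty$ if $d=2$;
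- $h_n\to h$ strongly in $L^p(0,T;L^1(\mu))$ for all $p<\infty$;
- $\nabla\sqrt{h_n}\rightharpoonup\nabla\sqrt h$ and $\tau(h_n)\rightharpoonup\tau(h)$ weakly in $L^2$.

## Appendix. The weight of the entropy

This appendix is not needed for Theorem 1. It justifies reading the weight $k$ in the energy inequality of [1, Theorem 6.1] as a misprint. For $f=0$, the printed inequality would imply
$$
\|u(t)\|^2+k\operatorname{Ent}(h(t))+\frac14\int_0^t\mathcal D(u,h)\,dt'\le\|u_0\|^2+k\operatorname{Ent}(h_0)\quad\text{for a.e. }t. \tag{11}
$$
We give data for which no pair satisfying (i) and (ii) satisfies (11).

Take $0\ne u_0\in\mathcal V$ and $h_0=1-\delta\,q_1\cdot(\nabla u_0)q_1$, with $\delta>0$ so small that $h_0\ge\frac12$. By radial symmetry, $\langle q_1\otimes q_1\rangle=mI$ for some $m>0$. Hence $h_0\in\mathcal P$ and
$$
\int_\Omega S(h_0):\nabla u_0\,dx=-\delta m\|\nabla u_0\|^2 .
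$$
Define
$$
\mathcal R(u,h)=2\int_\Omega\Sigma(u,h):\nabla u_0\,dx+k\int J(u,h)\cdot\nabla\log h_0\,d\mu .
$$
The calculation in Proposition 4 gives
$$
\mathcal R(u_0,h_0)=k\delta m\|\nabla u_0\|^2-O(\nu+\varepsilon+\lambda^{-1}).
$$
Fix $\nu$, $\varepsilon$ and $\lambda^{-1}$ so small that this is positive.

Suppose that $(u,h)$ satisfies (i), (ii) and (11). By Lemma 2 and weak continuity, it satisfies (10). Use (10) with $w=2u_0$ and $\varphi=k\log h_0$. By convexity of $\|\cdot\|^2$ and $\operatorname{Ent}$, (11) yields
$$
\int_0^t\big(\mathcal R(u,h)+\tfrac14\mathcal D(u,h)\big)\,dt'\le0 .
$$
By (2), $|\mathcal R|\le C(1+\sqrt{\mathcal D})$ on bounded time intervals. Hence $\int_0^t\mathcal D\,dt'\le Ct$ for small $t$.

Proposition 5 therefore applies on $[0,1]$ to the functions $t\mapsto(u,h)(t/n)$, whose weak limit at each time is $(u_0,h_0)$. It gives
$$
\mathcal R(u_0,h_0)=\lim_{n\to\infty}n\int_0^{1/n}\mathcal R(u,h)\,dt\le0,
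$$
a contradiction.
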